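\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\de}{{\delta}}
\newcommand{\De}{{\Delta}}
\newcommand{\si}{{\sigma}}
\newcommand{\bd}{{\partial}}
\newcommand{\tg}{{\mathrm{TG}}}
\newcommand{\ed}{{\hfill $\blacksquare$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Horizontal secants and trace graphs]{Horizontal secants and trace graphs of links in a solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Link, solid torus, trace graph, horizontal secant, trihedral move, tetrahedral move}

\begin{document}

\begin{abstract}
Fiedler and Kurlin proved that links in a solid torus are isotopic exactly when their trace graphs are connected by moves of eleven types.
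We give a short proof that treats a trace graph as the curve of horizontal secants of a link.
The moves come from one dimension count and the Morse lemma, without versal deformations.
Conversely, a partition of unity turns a deformation of trace graphs into an isotopy of links, with no inspection of the moves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and summary}
\noindent
\smallskip

When a link rotates about the core of a solid torus, the crossings of its diagram sweep out a graph in a thickened torus, the trace graph.
Fiedler and Kurlin \cite[Theorem~1.4]{FK} proved a Reidemeister theorem for these graphs:
\emph{isotopy of links corresponds exactly to 11 types of moves on trace graphs}.
Their proof goes through loops of links and 2-dimensional diagram surfaces.
It relies on versal deformations and bifurcation diagrams of ten singularities of plane curves.
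We prove the result without these tools, see Theorem~\ref{thm:Main}.
\smallskip

Two facts make the proof short.
First, each vertex of a trace graph is a simple zero of a function of one variable, so the moves can be read from a few explicit formulas.
Second, once the height function of a link is fixed, the relations `to the left of' and `over' are linear inequalities for the other two coordinates.
Hence solutions found on separate horizontal levels can be averaged.
\smallskip

The description of trace graphs by secants is due to Fiedler and Kurlin \cite{FKq}, who list the singular secants and refer to \cite{FK} for the completeness of the list and for the moves.
A related list is in Nikonov \cite[section~2.2]{Nik}.
Closed braids are treated in Fiedler \cite{Fie} and in \cite{FKr}, which also contains the recognition algorithm quoted in \cite{FK}.
Codimension arguments for collinear points of braids are used by Manturov, Nikonov \cite{MN} and Kim, Liu, Manturov \cite{KLM}.
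Our general position argument is in the spirit of Queffelec's proof \cite{Que} of the classical Reidemeister theorem.
Heights are obtained from an acyclic relation, for a single lattice diagram, by Naimi, Pavelescu, Pavelescu \cite{NPP}.
What we add is the direct computation of the moves in section~\ref{sect:Moves} and the lifting argument of section~\ref{sect:Converse}.

\subsection{Basic definitions}
\noindent
\smallskip

Let $V=D\times S^1_z$, where $D$ is the unit disk of the $xy$-plane, and let $M$ be a finite disjoint union of oriented circles.
An oriented \emph{link} is given by a smooth embedding $f=(x,y,h):M\to V$, and $h:M\to S^1_z$ is its \emph{height function}.
An \emph{isotopy} is a smooth family $f_s$, $s\in[0,1]$, of embeddings.
After a radial contraction we may assume that all links lie in the interior of $V$.
A dot means differentiation along $M$.
\smallskip

Put $\T=[-1,1]\times S^1_z\times S^1_t$, where $S^1_t=\R/2\pi\Z$.
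We identify $(\xi,z,t)\in\T$ with the horizontal line $x\cos t-y\sin t=\xi$ at height $z$, directed by $(\sin t,\cos t)$.
This line collapses to the point $(\xi,z)$ if we rotate $V$ through the angle $t$ and project along the $y$-axis.
The \emph{reversal} of lines is the symmetry $(\xi,z,t)\mapsto(-\xi,z,t+\pi)$.

\begin{definition}
\label{def:Chords}
Cut $M\times M$ along the diagonal.
In the resulting compact surface, the usual compactification of the space of pairs, $(a,a)$ is replaced by the two limits $(a,a^\pm)$ of $(a,b)$ as $b$ tends to $a$ from either side.
\smallskip

\noindent
A \emph{chord} of a smooth function $h:M\to S^1_z$ is either a pair $(a,b)$ with $a\neq b$ and $h(a)=h(b)$, or a \emph{tangent chord} $(a,a^\pm)$ with $\dot h(a)=0$.
By Rolle's theorem the set $C(h)$ of chords is closed, hence compact.
\emph{Reversal} swaps $(a,b)$ with $(b,a)$ and $(a,a^+)$ with $(a,a^-)$.
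A \emph{cycle} is a sequence of chords $(a_1,a_2),(a_2,a_3),\dots,(a_n,a_1)$, $n\geq2$, or a pair of opposite tangent chords.
\ed
\end{definition}

For a smooth function $g:M\to\R$, set
$$\de g(a,b)=\frac{g(b)-g(a)}{d(a,b)},\qquad \de g(a,a^\pm)=\pm\dot g(a),$$
where $d$ is the distance along a circle, and $d=1$ for points of different circles.
The function $\de g$ is continuous, is linear in $g$ and changes sign under reversal.
Directly from the definitions,
\begin{equation}
\label{eq:Embedding}
(x,y,h)\mbox{ is an embedding}\iff(\de x,\de y)\neq(0,0)\mbox{ everywhere on }C(h).
\end{equation}

\subsection{Trace graphs and their moves}
\noindent
\smallskip

\begin{definition}
\label{def:TraceGraphLink}
A \emph{secant} of a link $K$ given by $f=(x,y,h)$ is a horizontal line that touches $K$ or meets $K$ at least twice.
Let $\Phi:C(h)\to\T$ send a chord $(a,b)$ to the secant through $f(a)$ in the direction $(\de x,\de y)$.
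The image of $\Phi$ is the \emph{trace graph} $\tg(K)$, and $(a,b)$ is the \emph{label} of the point $\Phi(a,b)$.
\ed
\end{definition}

Seen from $y=-\infty$, the point $\Phi(a,b)$ is a crossing of $a$ over $b$ in the diagram of a rotated link, so $\tg(K)$ is the graph of \cite{FK}.
A label in \cite{FK} names the two monotonic arcs of $h$ containing $a,b$.
This is the same information, because a point of a monotonic arc is fixed by its height.
The function $h$ records how these arcs follow each other and which of them go up.
We count it as part of the labelling, since otherwise the two orientations of the core of $V$ would have the same empty graph.
\smallskip

The diagram of $K$ at $t=0$ is visible in $\tg(K)$.
Namely, $a$ passes over $b$ if $\Phi(a,b)$ has $t=0$, and $a$ is to the left of $b$ if $\Phi(a,b)$ has $0<t<\pi$.
In a diagram neither relation has cycles.
We use this to define trace graphs without reference to links.

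\begin{definition}
\label{def:TraceGraph}
A \emph{trace graph} is a smooth function $h:M\to S^1_z$ with finite fibres together with a continuous map $\Phi:C(h)\to\T$ such that
\smallskip

$\bullet$ $\Phi$ preserves heights and commutes with reversal;
\smallskip

$\bullet$ neither $\Phi^{-1}\{t=0\}$ nor $\Phi^{-1}\{0<t<\pi\}$ contains a cycle.
\smallskip

\noindent
It is \emph{generic} if $h$ is a Morse function with distinct critical values, and $\Phi$ maps the curve $C(h)$ onto smooth arcs having finitely many distinct vertices of the following kinds, with no other intersections and no other critical points of $z$ or $t$:
\smallskip

$\bullet$ \emph{hanging} vertices, the endpoints labelled by tangent chords;
\smallskip

$\bullet$ \emph{critical} vertices, the non-degenerate extrema of $z$ on an arc;
\smallskip

$\bullet$ \emph{tangent} vertices, the non-degenerate extrema of $t$ on an arc;
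\smallskip

$\bullet$ \emph{triple} vertices, where arcs labelled $(a,b),(b,c),(a,c)$ cross transversally.
\ed
\end{definition}

\begin{definition}
\label{def:Equivalence}
A \emph{deformation} is a family $(h_s,\Phi_s)$ of trace graphs, $s\in[0,1]$, where $h_s(a)$ is smooth in $(s,a)$ and $\Phi_s(c)$ is continuous in $(s,c)$.
An \emph{isotopy in} $\T$ is a smooth deformation through generic trace graphs.
An \emph{equivalence} is a deformation that is an isotopy except at finitely many moments, when one move from Table~\ref{tab:Moves} occurs.
Inverse moves and mirror images are allowed, and each move is performed together with its image under reversal.
\ed
\end{definition}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{2.7cm}|p{7.9cm}}
i & quadruple point (tetrahedral move) &
Six arcs extend the edges of a small tetrahedron, which shrinks to a point and reappears inverted.\\
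\hline
ii & tangent triple point &
A tangent vertex slides through a triple vertex.\\
\hline
iii & intersected cusp &
The arc $u\mapsto(su-u^3,u^2-s,u^2)$ passes through the hanging vertex of the ray $\{(0,0,z):z\geq0\}$ and forms a loop with a triple vertex on the ray. A tangent vertex of the arc passes its critical vertex.\\
\hline
iv & cubic tangency &
Two tangent vertices appear on an arc.\\
\hline
v & ramphoidal cusp &
A tangent vertex emerges from a hanging vertex.\\
\hline
vi & horizontal cusp &
Two extrema of $h$ are born at a point $a$. A small arc with 2 hanging and 2 critical vertices appears. The arcs labelled $(a,b)$ get a zigzag with 2 critical vertices.\\
\hline
vii & mixed tangency &
A circle $u^2+v^2=s$ with 4 critical and 2 tangent vertices appears in a small disk.\\
\hline
viii & extreme tangency &
Two arcs in a small disk reconnect as $u^2-v^2=s$. Each has a critical vertex and, for one sign of $s$, a tangent vertex.\\
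\hline
ix, x & horizontal triple point &
A triple vertex slides through the critical vertices on two of its arcs.\\
\hline
xi & trihedral move &
The arcs $(0,0,z)$, $(z^2-s,0,z)$, $(0,z^2-s,z)$ acquire two common triple vertices.
\end{tabular}
\medskip
\caption{The moves, in local coordinates, as $s$ passes through $0$.}
\label{tab:Moves}
\end{table}

The names and numbers are those of \cite[Figure~11]{FK}, where the horizontal triple point is drawn in two versions.
The arcs in a move are labelled by the pairs of strands that meet one secant, in their order along it.
The zigzags in move vi are forced by the labels, which must change at the new extrema.
\smallskip

The intermediate graphs of an equivalence need not be trace graphs of links, but they must describe diagrams at $t=0$.
An assumption of this kind is also used in \cite{FK}: the proof of Lemma~6.5(b) there applies part (a) to every intermediate graph, and part (a) requires the section $t=0$ to consist of the crossings of a diagram.
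We take it in the form of the absence of cycles.
This holds whenever the crossings and the left-right order read from the graph belong to some diagram.
Nothing is claimed about deformations through graphs that violate it.
\smallskip

As in \cite{FK}, the links below are in general position, see Definition~\ref{def:Regular}.

\begin{theorem}[Fiedler, Kurlin]
\label{thm:Main}
Two generic oriented links $K_0,K_1\subset V$ are isotopic in $V$ if and only if the labelled graphs $\tg(K_0)$ and $\tg(K_1)$ are equivalent, that is, connected by isotopies in $\T$ and finitely many moves i--xi.
\end{theorem}

\subsection{Scheme of proofs}
\noindent
\smallskip

In section~\ref{sect:Generic} we list the singular secants of a generic isotopy.
In section~\ref{sect:Moves} we compute the trace graph near each of them, which gives the `only if' part.
Section~\ref{sect:Converse} proves the `if' part and is independent of the other two.
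Apart from the implicit function theorem, we use three standard facts.
\smallskip

\noindent
$\bullet$ \emph{The Morse lemma with a parameter.}
Near a non-degenerate critical point of $\varphi(v,0)$, a smooth function $\varphi(v,s)$ equals $c(s)\pm u^2$ for a local coordinate $u=u(v,s)$.
\smallskip

\noindent
$\bullet$ \emph{Whitney's lemma} \cite{Whi}.
A smooth function that is even in a variable $u$ is a smooth function of $u^2$ and of the remaining variables.
\smallskip

\noindent
$\bullet$ \emph{Parametric transversality} \cite[Chapter~3, Theorem~2.7]{Hir}.
Given a smooth submersion $E\times A\to J$ of finite dimensional manifolds and a submanifold $W\subset J$, the restriction to $\{g\}\times A$ is transversal to $W$ for a residual set of $g\in E$.

\section{Generic links and generic isotopies}
\label{sect:Generic}

\subsection{The trace graph near a secant}
\label{subs:Local}
\noindent
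\smallskip

Let $\ell$ be a secant at some moment of an isotopy.
In local arguments we call this moment $s=0$.
Suppose that $\ell$ meets the link in $k$ points.
Short arcs $(x_i,y_i,h_i)$ of the link around them are called \emph{strands}.
A strand is \emph{monotonic} if $\dot h_i\neq0$.
It is then parametrized by $z$, and a prime means $\bd/\bd z$.
\smallskip

Rotate and translate the coordinates so that $\ell$ is the $y$-axis.
A nearby horizontal line has an equation $x=p+qy$ and a height $z$.
So $(p,q,z)$ are coordinates in $\T$, and tangent vertices are extrema of $q$.
For small $s$, such a line meets the link only in the strands.
It meets a strand at most once, without touching it, unless this strand touches $\ell$, which means $\dot h_i=\dot x_i=0$.
Hence the trace graph near $\ell$ consists of the \emph{arcs} $ij$ formed by the chords between strands $i\neq j$, and of an arc $ii$ for each strand touching $\ell$.
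The order of the numbers $y_i$ determines the labels.
\medskip

\noindent
{\bf (A) Two monotonic strands.}
A line meets a monotonic strand $i$ if and only if
$$F_i=p+qy_i(z,s)-x_i(z,s)$$
vanishes.
Since $y_i\neq y_j$, the functions $F_i,F_j,z$ are coordinates in $\T$.
The arc $ij$ is the curve $F_i=F_j=0$, on which $q$ equals $q_{ij}(z,s)=(x_i-x_j)/(y_i-y_j)$.
\medskip

\noindent
{\bf (B) Three monotonic strands.}
Define $\lambda(z,s)\neq0,1$ by $y_2=\lambda y_1+(1-\lambda)y_3$ and put $\De(z,s)=\lambda x_1+(1-\lambda)x_3-x_2$.
Then $F_2=\lambda F_1+(1-\lambda)F_3+\De$.
In the coordinates $(-\lambda F_1,(\lambda-1)F_3,z)$, the arcs $13$, $23$, $12$ are
\begin{equation}
\label{eq:Three}
(0,0,z),\qquad(\De,0,z),\qquad(0,\De,z).
\end{equation}
The difference of any two of $q_{12},q_{13},q_{23}$ is $\De$ times a non-vanishing function.
\medskip

\noindent
{\bf (C) A horizontal strand crossing $\ell$.}
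Let $\dot h_1=0$, $\dot x_1\neq0$, and let strand 2 be monotonic.
Strand 1 parametrizes the arc $12$, on which $z=h_1$.
At $\ell$ we have $\dot q=\dot x_1/(y_1-y_2)\neq0$.
So the arc is embedded, has no tangent vertices, and its critical vertices are the extrema of $h_1$.
\medskip

\noindent
{\bf (D) A strand touching $\ell$ at an extremum.}
Let $\dot h_1=\dot x_1=0$ and $\ddot h_1\neq0$.
After shifting $z$ by a function of $s$ and possibly reflecting it, the Morse lemma gives $h_1=u^2$.
By Whitney's lemma $x_1=x_e+ux_o$ and $y_1=y_e+uy_o$, where $x_e,x_o,y_e,y_o$ are smooth functions of $(z,s)=(u^2,s)$.
At $\ell$ we have $x_o=0$ and $y_o\neq0$.
Therefore
$$P=p+qy_e-x_e,\qquad Q=qy_o-x_o$$
and $z$ are coordinates in $\T$.
A line passes through the point $u$ of the strand when
\begin{equation}
\label{eq:Extremum}
P+uQ=0,\qquad z=u^2.
\end{equation}
So the arc $11$ is the ray $P=Q=0$, $z\geq0$, on which $q$ equals $q_{11}(z,s)=x_o/y_o$.

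\subsection{Regular secants and generic links}
\noindent
\smallskip

\begin{definition}
\label{def:Regular}
A secant is \emph{regular} if, for some numbering of its strands, it fits a row below.
Otherwise it is \emph{singular}.
A link is \emph{generic} if all its secants are regular.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l|l}
point of the graph & $k$ & zero & non-zero\\
\hline
hanging vertex & 1 & $\dot h_1$ & $\ddot h_1,\ q_{11}'$\\
not a vertex & 2 & & $\dot h_1,\ \dot h_2,\ q_{12}'$\\
tangent vertex & 2 & $q_{12}'$ & $\dot h_1,\ \dot h_2,\ q_{12}''$\\
critical vertex & 2 & $\dot h_1$ & $\ddot h_1,\ \dot x_1,\ \dot h_2$\\
triple vertex & 3 & & all $\dot h_i$, all $q_{ij}'$, $\De'$
\end{tabular}
\end{center}
\ed
\end{definition}

The projections along these secants show an ordinary cusp, a crossing, a simple tangency, a critical crossing and a triple point.
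The condition $\De'\neq0$ says that the rotation passes the triple point transversally.
So generic links in the sense of \cite[Definition~3.1]{FK} are generic here.

\begin{lemma}
\label{lem:Regular}
All secants close to a regular one, at the same or nearby moments, are regular.
An isotopy through generic links gives an isotopy of generic trace graphs in $\T$.
\end{lemma}
\begin{proof}
The graph near a regular secant is described by (A)--(D).
Its vertex, if there is one, is a simple zero of $\dot h_1$, $q_{12}'$ or $\De$.
Such a zero stays unique and simple and depends smoothly on $s$, while the inequalities persist.
For a generic link, $h$ is a Morse function with distinct critical values, since a secant through a degenerate critical point, or through two critical points, is singular.
\end{proof}

\subsection{Singular secants in an isotopy}
\noindent
\smallskip

For $k\geq2$, the condition that $k$ points lie on a horizontal line consists of $2k-3$ \emph{incidence equations}: $k-1$ for the heights and $k-2$ for collinearity.
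For $k=1$ there are none.
Together with them, each row of Table~\ref{tab:Singular} has $k+1$ equations for the $k+1$ unknowns $s$ and $a_1,\dots,a_k\in M$.
A solution is \emph{non-degenerate} if its Jacobian matrix is invertible.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
type & $k$ & zero & non-zero\\
\hline
v & 1 & $\dot h_1,\ q_{11}'$ & $\ddot h_1,\ q_{11}''$\\
vi & 1 & $\dot h_1,\ \ddot h_1$ & $\ddot x_1$\\
\hline
iv & 2 & $q_{12}',\ q_{12}''$ & $\dot h_1,\ \dot h_2$\\
iii & 2 & $\dot h_1,\ \dot x_1$ & $\ddot h_1,\ \dot h_2,\ q_{11}',\ m,\ m-(y_2-y_1)q_{11}'$\\
vi$'$ & 2 & $\dot h_1,\ \ddot h_1$ & $\dot x_1,\ \dot h_2$\\
vii, viii & 2 & $\dot h_1,\ \dot h_2$ & $\ddot h_1,\ \ddot h_2,\ \dot x_1,\ \dot x_2,\ \dot x_1^2\ddot h_2-\dot x_2^2\ddot h_1$\\
\hline
ix, x & 3 & $\dot h_1$ & $\ddot h_1,\ \dot x_1,\ \dot h_2,\ \dot h_3,\ q_{23}'$\\
ii & 3 & $q_{12}'$ & all $\dot h_i$, $q_{12}''$, $\De'$\\
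xi & 3 & $\De'$ & all $\dot h_i$, all $q_{ij}'$\\
\hline
i & 4 & & all $\dot h_i$, all $q_{ij}'$, $\De'$ for all triples
\end{tabular}
\medskip
\caption{Singular secants. In row iii, $m=x_2'-x_e'$.}
\label{tab:Singular}
\end{table}

\begin{lemma}
\label{lem:GenericIsotopy}
Any isotopy has an arbitrarily small perturbation with the same ends such that, for $0<s<1$,
\smallskip

\noindent
{\bf (a)} each singular secant fits a row of Table~\ref{tab:Singular} and is a non-degenerate solution of its equations;
\smallskip

\noindent
{\bf (b)} two different unoriented singular secants occur at the same moment only if they pass through a common point of the link where $\dot h=\ddot h=0$.
\end{lemma}
\begin{proof}
Replace $f_s$ by $f_s+s(1-s)g$, where $g:M\to\R^3$ is, on each circle, a small trigonometric polynomial of a fixed large degree.
This is still an isotopy.
By Hermite interpolation the 5-jets of $g$ at any $k\leq8$ distinct points can be prescribed.
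So the map sending $(g,s,a_1,\dots,a_k)$ to the 5-jets of the perturbed link at the distinct points $a_i$ is a submersion for $0<s<1$.
Apply parametric transversality to the finitely many systems of equations on jets that appear below.
For a residual set of $g$, a system of $k+1$ independent equations at $k$ points has only non-degenerate solutions, and a system of $k+2$ has none.
\medskip

\noindent
{\bf (a)}
Five points on a secant satisfy 7 incidence equations, so $k\leq4$.
Compare the remaining possibilities with Definition~\ref{def:Regular}.
\smallskip

\noindent
$\bullet$ If $k=1$, a singular secant has $\ddot h_1=0$ or else $q_{11}'=0$.
\smallskip

\noindent
$\bullet$ If $k=2$ and both strands are monotonic, it has $q_{12}'=q_{12}''=0$.
If only strand 2 is monotonic, it has $\dot x_1=0$ or $\ddot h_1=0$.
Otherwise $\dot h_1=\dot h_2=0$.
\smallskip

\noindent
$\bullet$ If $k=3$, then some $\dot h_i$ vanishes, or else some $q_{ij}'$ or $\De'$ does.
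\smallskip

\noindent
With the case $k=4$, these are the equations of Table~\ref{tab:Singular}.
They are independent: the incidence equations involve only positions, and the others can be solved in turn for different derivatives of the $x_i$ or $h_i$.
The vanishing of an entry of the last column can be solved for one more such derivative.
This would give $k+2$ independent equations, so these entries are non-zero.
\medskip

\noindent
{\bf (b)}
Two singular secants with $k$ and $l$ points impose $k+l+2$ equations and share at most one point.
If they share none, there are no solutions.
If they share a point $a$, then $k+l-1$ points are involved.
The equations that do not concern $a$ alone can be solved for jets at the other points.
Those that do are among $\dot h=0$, $\ddot h=0$, $q_{11}'=0$, and the last one belongs only to the tangent line at $a$.
So at least $k+l+1$ independent equations remain, which is too many, unless both $\dot h(a)=0$ and $\ddot h(a)=0$ are repeated.
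\end{proof}

\section{Through singular secants}
\label{sect:Moves}

\begin{lemma}
\label{lem:Moves}
In an isotopy given by Lemma~\ref{lem:GenericIsotopy}, the trace graph changes near a singular secant by the move with the same number.
Type vi gives the new arc of move vi, and type vi\/$'$ gives a zigzag.
All other nearby secants, at the same or nearby moments, are regular.
\end{lemma}
\begin{proof}
We use the inequalities of Table~\ref{tab:Singular} freely, and we may reparametrize or reverse $s$.
Non-degeneracy is preserved when unknowns are eliminated by the implicit function theorem.
In each case we find all the vertices near $\ell$.
Away from the given singular secant they are distinct simple zeros, which gives the last claim.
\medskip

\noindent
{\bf Case i} of a quadruple point.
Non-degeneracy means that $F_1,\dots,F_4$ are coordinates in the $(p,q,z,s)$-space.
Write $s=\sum c_iF_i$ with smooth functions $c_i$.
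Since each $\De'$ is non-zero, any three of the $dF_i$ are independent on $\{s=0\}$, so no $c_i$ vanishes at $\ell$.
In the coordinates $g_i=c_iF_i$, the graph at the moment $s$ consists of the six lines $g_i=g_j=0$ in the 3-space $g_1+g_2+g_3+g_4=s$.
They extend the edges of a tetrahedron that collapses at $s=0$ and reappears inverted.
There are no critical or tangent vertices, as $\dot h_i\neq0$ and $q_{ij}'\neq0$.
\medskip

\noindent
{\bf Cases ii and v} of a moving tangent vertex.
In Case ii each of $\De$ and $q_{12}'$ has one simple zero in $z$.
By non-degeneracy these zeros, a triple vertex and a tangent vertex, pass each other at $s=0$.
The slopes $q_{13}',q_{23}'$ are non-zero by (B).
In Case v the simple zero of $q_{11}'$ passes through $z=0$ for the same reason.
It is a tangent vertex while it lies inside the ray $z\geq0$ of (D).
\medskip

\noindent
{\bf Cases iv and xi} of a double zero.
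Let $\varphi=q_{12}'$ in Case iv and $\varphi=\De$ in Case xi.
Non-degeneracy of $\varphi=\varphi'=0$ says that $\varphi''\neq0$ and $\bd_s\varphi\neq0$.
By the Morse lemma we may write $\varphi=\pm(z^2-s)$.
In Case iv this creates two tangent vertices.
In Case xi formula (\ref{eq:Three}) becomes the trihedral move.
\medskip

\noindent
{\bf Case iii} of an intersected cusp.
In the coordinates of (D) we have
$$F_2=P+\mu Q-\Theta,\quad\mbox{where}\quad\mu=\frac{y_2-y_e}{y_o}\neq0,\quad\Theta=x_2-x_e-(y_2-y_e)q_{11}.$$
At $\ell$ we have $\Theta'=m-(y_2-y_1)q_{11}'\neq0$.
The equation $\Theta(0,s)=0$ says that the tangent line at the extremum meets strand 2, so $\bd_s\Theta\neq0$ by non-degeneracy.
Choose $s$ so that $\Theta$ vanishes for $z=s$.
By (\ref{eq:Extremum}) the arc $12$ is
$$P=-uQ,\qquad Q=\frac{\Theta}{\mu-u}=(u^2-s)\,w(u,s),\qquad z=u^2,$$
where $w\neq0$.
For $s<0$ it is embedded and misses the ray $11$.
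For $s>0$ it meets itself and the ray only at $u=\pm\sqrt s$.
These are simple zeros of $Q$, so the intersection is transversal.
All this persists when $w$ is deformed linearly to $\pm1$, which gives the model of Table~\ref{tab:Moves}.
The critical vertex is $u=0$.

On this arc $q=q_{11}+Q/y_o$, so $\bd_uq=\Theta(0,s)/(\mu^2y_o)$ at $u=0$.
This has a simple zero at $s=0$.
At that moment $q=mu^2/(y_2-y_1)+O(u^3)$ with $m\neq0$.
Hence there is one tangent vertex, and it crosses $u=0$ with non-zero speed.
It lies at $u=O(s)$, so it differs from the triple vertex.
\medskip

\noindent
{\bf Cases vi and vi$'$} of a horizontal cusp.
As in Case iv, non-degeneracy of $\dot h_1=\ddot h_1=0$ means that two non-degenerate extrema of $h_1$ are born.
In Case vi$'$ this creates a zigzag by (C).

In Case vi parametrize the strand by $y$, with $y=0$ at the point of contact.
For two parameter values $a,b$, the divided differences
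$$H=\frac{h_1(a)-h_1(b)}{a-b},\qquad q=\frac{x_1(a)-x_1(b)}{a-b}$$
are smooth and symmetric.
By Whitney's lemma they are smooth functions of $\si=a+b$, $\rho=(a-b)^2$ and $s$.
Let $\alpha,\beta\neq0$ be the Taylor coefficients of $y^3$ and $sy$ in $h_1$.
Then
$$H=\tfrac14\alpha(3\si^2+\rho)+\beta s+\cdots,$$
so $H=0$ has a solution $\rho=-3\si^2-4\beta s/\alpha+\cdots$.
The chords correspond to $\rho\geq0$.
By the Morse lemma this set of $\si$ is empty for one sign of $s$ and is a short segment for the other.
The ends of the segment are hanging vertices.
Along it $dq/d\si$ is close to $\ddot x_1/2\neq0$, so the arc is embedded and has no tangent vertices.
Each new extremum has the same height as exactly one other point of the strand, which gives two critical vertices.
\medskip

\noindent
{\bf Cases vii and viii} of two extrema.
After a possible reflection of $z$, write $h_1=c_1(s)+u^2$ and $h_2=c_2(s)\mp v^2$.
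By non-degeneracy we may take $c_2-c_1$ as $s$.
The chords form the conic $u^2\pm v^2=s$, a circle in Case vii and a hyperbola in Case viii.
Send any $(u,v)$ to the line at height $h_1$ whose $xy$-projection passes through those of the two points.
At $\ell$ this map satisfies $dp+y_i\,dq=dx_i$ for $i=1,2$.
As $\dot x_1\dot x_2\neq0$, it embeds a disk in $\T$, and the partial derivatives $q_u,q_v$ are non-zero.

The critical vertices are the points of the conic with $uv=0$.
The tangent vertices are its points on the curve $uq_v=\pm vq_u$.
For each $s$ this curve is smooth and passes through the origin in the direction $(q_u,\pm q_v)$.
The restriction of $u^2\pm v^2$ to it has a non-degenerate critical point at the origin, because $q_u^2\pm q_v^2\neq0$ by the last inequality of the row.
So there are two tangent vertices, on opposite sides of the origin and off the axes, for one sign of $s$, and none for the other.
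\medskip

\noindent
{\bf Cases ix and x} of a horizontal triple point.
The lines meeting strand 1 form the surface $(a,q)\mapsto(x_1(a)-qy_1(a),\,q,\,h_1(a))$.
It is embedded, as $\dot x_1\neq0$, and its tangent plane at $\ell$ is horizontal.
So it meets the monotonic arc $23$ transversally in one triple vertex, with $a=a(s)$.
By non-degeneracy $a(s)$ passes through the extremum of $h_1$ at $s=0$.
By (C) the triple vertex then passes the critical vertices of both arcs $12$ and $13$.
There are no tangent vertices, by (C) and $q_{23}'\neq0$.
\end{proof}

\begin{proposition}
\label{prop:OnlyIf}
The trace graphs of isotopic generic links are connected by an equivalence, which can be chosen to consist of trace graphs of links.
\end{proposition}
\begin{proof}
Perturb the isotopy as in Lemma~\ref{lem:GenericIsotopy}.
Every critical point of $h_s$ has a non-zero second or third derivative, so the fibres of $h_s$ are finite.
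The pairs $(s,\ell)$, where $\ell$ is a secant at the moment $s$, form a compact set, the image of the set of all chords.
The singular pairs form a closed subset by Lemma~\ref{lem:Regular}.
They have $0<s<1$ and are isolated by Lemma~\ref{lem:Moves}, so there are finitely many.

Between singular moments the graph changes by an isotopy.
By Lemma~\ref{lem:GenericIsotopy}b, a singular moment has either one unoriented singular secant, or a secant of type vi together with the secants of type vi$'$ through its point of contact.
In both cases Lemma~\ref{lem:Moves} gives one move.
\end{proof}

The same argument, applied to a constant isotopy on a closed subinterval of $(0,1)$, shows that any link can be approximated by generic ones.

\section{From trace graphs back to links}
\label{sect:Converse}

Fix a deformation $(h_s,\Phi_s)$ of trace graphs.
Let $C$ be the compact set of pairs $(s,c)$ with $c\in C(h_s)$.
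Let $\nu:C\to B=[0,1]\times S^1_z$ record the moment and the height of a chord.
A smooth family $g$ of functions $g_s:M\to\R$ defines a continuous function $\de g$ on $C$.

\subsection{Functions increasing along chords}
\noindent
\smallskip

\begin{lemma}
\label{lem:Increasing}
If a closed set $R\subset C$ contains no cycle at any moment $s$, then there is a smooth family $g$ with $\de g>0$ on $R$.
\end{lemma}
\begin{proof}
Fix $\beta=(s,z)\in B$.
As there are no cycles, the finite set $h_s^{-1}(z)$ can be numbered so that each non-tangent chord in $R\cap\nu^{-1}(\beta)$ leads from a smaller number to a larger one.
At each point of this set, $R$ contains at most one tangent chord.
Choose a smooth function $g_\beta:M\to\R$ that takes these numbers as its values and has a positive derivative in the directions of these tangent chords.
Then $\de g_\beta>0$ on $R\cap\nu^{-1}(\beta)$.

Regard $g_\beta$ as a constant family.
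The set $R\cap\{\de g_\beta\leq0\}$ is compact, so the complement $U_\beta$ of its image under $\nu$ is an open neighbourhood of $\beta$.
Take a finite smooth partition of unity $\{\psi_\beta\}$ on $B$ subordinate to the sets $U_\beta$ and put
$$g_s(a)=\sum_\beta\psi_\beta(s,h_s(a))\,g_\beta(a).$$
The ends of a chord have equal heights, and $\dot h_s=0$ at a tangent chord.
Hence $\de g=\sum_\beta(\psi_\beta\circ\nu)\,\de g_\beta$ on $C$, and this is positive on $R$.
\end{proof}

\subsection{Lifting a deformation of trace graphs}
\noindent
\smallskip

\begin{proposition}
\label{prop:If}
If $\tg(K_0)$ and $\tg(K_1)$ are connected by any deformation of trace graphs, then $K_0$ and $K_1$ are isotopic in $V$.
\end{proposition}
\begin{proof}
Consider the coordinate $t$ of $\Phi_s$ as a continuous function on $C$.
Lemma~\ref{lem:Increasing} gives a family $\tilde y$ with $\de\tilde y>0$ on $\{t=0\}$.
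By compactness $\de\tilde y>0$ on $Y=\{|t|\leq\e\}$ for some $0<\e<\pi/2$.
The closed set $X=\{\e\leq t\leq\pi-\e\}$ also has no cycles, so there is a family $\tilde x$ with $\de\tilde x>0$ on $X$.
Multiply $\tilde x,\tilde y$ by a small positive constant, so that $(\tilde x,\tilde y)$ takes values inside $D$.

Reversal adds $\pi$ to $t$, so every chord or its reverse lies in $X\cup Y$.
By (\ref{eq:Embedding}), a map $(x,y,h_s)$ is an embedding as soon as, at the moment $s$,
\begin{equation}
\label{eq:Convex}
\de x>0\mbox{ on }X\qquad\mbox{and}\qquad\de y>0\mbox{ on }Y.
\end{equation}
Thus $\tilde f_s=(\tilde x_s,\tilde y_s,h_s)$ is an isotopy of links in $V$.

For $s=0,1$, the given parametrization $f_s=(x_s,y_s,h_s)$ of $K_s$ also satisfies (\ref{eq:Convex}), since $(\de x_s,\de y_s)$ is a positive multiple of $(\sin t,\cos t)$.
Conditions (\ref{eq:Convex}) and the disk $D$ are convex.
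So linear interpolation of the first two coordinates is an isotopy between $f_s$ and $\tilde f_s$.
The three isotopies $f_0\simeq\tilde f_0\simeq\tilde f_1\simeq f_1$ connect $K_0$ with $K_1$.
\end{proof}

\noindent
Propositions~\ref{prop:OnlyIf} and \ref{prop:If} together prove {\bf Theorem~\ref{thm:Main}}.

\begin{thebibliography}{99}

\bibitem{Fie}
T.~Fiedler,
\emph{Isotopy invariants for closed braids and almost closed braids via loops in stratified spaces},
arXiv:math/0606443.

\bibitem{FK}
T.~Fiedler, V.~Kurlin,
\emph{A 1-parameter approach to links in a solid torus},
J. Math. Soc. Japan {\bf 62} (2010), 167--211, arXiv:math/0606381.

\bibitem{FKq}
T.~Fiedler, V.~Kurlin,
\emph{Fiber quadrisecants in knot isotopies},
J. Knot Theory Ramifications {\bf 17} (2008), 1415--1428.

\bibitem{FKr}
T.~Fiedler, V.~Kurlin,
\emph{Recognizing trace graphs of closed braids},
Osaka J. Math. {\bf 47} (2010), 885--909.

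\bibitem{Hir}
M.~W.~Hirsch,
\emph{Differential topology},
Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{KLM}
S.~Kim, Y.~Liu, V.~O.~Manturov,
\emph{The secant quandle: an invariant of classical braids and knots},
arXiv:2603.25256.

\bibitem{MN}
V.~O.~Manturov, I.~M.~Nikonov,
\emph{On braids and groups $G_n^k$},
arXiv:1507.03745.

\bibitem{NPP}
R.~Naimi, A.~Pavelescu, E.~Pavelescu,
\emph{Escher squares and lattice links},
arXiv:1804.04724.

\bibitem{Nik}
I.~Nikonov,
\emph{Multicrossing complex of knot and secant classes},
arXiv:2609.00285.

\bibitem{Que}
H.~Queffelec,
\emph{Reidemeister's theorem using transversality},
arXiv:2406.18203.

\bibitem{Whi}
H.~Whitney,
\emph{Differentiable even functions},
Duke Math. J. {\bf 10} (1943), 159--160.

\end{thebibliography}

\end{document}
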